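\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{On the Eigenvalue Density of Real Wishart Correlation Matrices
without Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample correlations of real time series are commonly tested against a
Wishart ensemble with a prescribed correlation matrix. Recher, Kieburg
and Guhr expressed the eigenvalue density of this ensemble, at finite
matrix size, through twofold integrals. Their derivation and its later
variants take place in superspace. We prove the same formula with an
ordinary Gaussian integral and the Cauchy--Binet identity. The key is
that dividing by a characteristic polynomial only changes the variances
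in two columns of the data matrix. We also carry out the limit to the
real axis and obtain absolutely convergent integrals.
\end{abstract}

\maketitle

Correlations among $p$ time series are estimated from finitely many
observations, say $n$ for each series. The eigenvalues of the estimated
correlation matrix therefore contain sampling noise, which has to be
understood before they can be interpreted~\cite{Lal99}. The usual
model~\cite{Mui82} is a real $p\times n$ matrix $W$ whose columns are
independent centered Gaussian vectors with a positive definite
covariance matrix $C$. An orthogonal change of basis diagonalizes $C$
and preserves the spectrum of the Wishart matrix $WW^T$. We may thus
take the entries of $W$ to be independent centered Gaussians with
\begin{equation}
\langle W_{jk}^2\rangle=\Lambda_j ,\qquad j=1,\ldots,p,\quad k=1,\ldots,n,
\end{equation}
where $\Lambda_1,\ldots,\Lambda_p>0$ are the eigenvalues of $C$ and the
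brackets denote the ensemble average. The quantity of interest is the
eigenvalue density
\begin{equation}
S_1(x)=-\frac{1}{\pi p}\lim_{\varepsilon\downarrow0}\im
\big\langle\tr\,(z-WW^T)^{-1}\big\rangle ,\qquad z=x+i\varepsilon .
\label{def}
\end{equation}
Here and below, scalars stand for multiples of the unit matrix. We
assume $n\ge p$ and $n\ge2$, which is the range of the formula to be
proved. The $\Lambda_j$ are arbitrary and may coincide.

The density is well understood for large matrices~\cite{Sil95} and,
for complex entries, at every finite size~\cite{Alf04,SM04}. The real
case at finite size was solved by Recher, Kieburg and
Guhr~\cite{RKG10}. They mapped the problem to an integral over
$4\times4$ supermatrices, evaluated a supersymmetric Ingham--Siegel
distribution, and expanded in anticommuting variables. With Zirnbauer,
they gave a detailed account and a second derivation~\cite{RKGZ12},
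which rests on the superbosonization theorem~\cite{LSZ08}. The
extensions to doubly correlated and Jacobi
ensembles~\cite{WWG15,WWKK16} use supersymmetry as well, and we know of
no derivation that avoids it. Our purpose is twofold. First, we prove
the formula of Ref.~\cite{RKG10} by an elementary argument in three
steps, which ends with Eq.~\eqref{main} below. Second, as a supplement,
we perform the limit $\varepsilon\downarrow0$ in that formula.

Why can the problem be elementary? The joint density of all eigenvalues
contains an integral over the orthogonal group for which no closed form
is known~\cite{Mui82}. The one--point density requires much less,
namely the average of a ratio of two characteristic polynomials. The
denominator is a mixture of Gaussian weights, and these can be absorbed
into the ensemble while keeping the entries of $W$ independent. The
average of the numerator over independent entries is then a counting
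problem. Each ingredient is old. The Gaussian representation of the
denominator and its reduction to a small Gram matrix are the commuting
half of the supersymmetry method, see Refs.~\cite{Fyo02,RKGZ12}. The
counting identity goes back to Godsil and Gutman~\cite{GG81}. What we
add is the change of measure that joins the two and removes the need
for anticommuting variables. We include proofs of both ingredients.

As in Refs.~\cite{RKG10,RKGZ12}, we work with the generating function
\begin{equation}
Z(y,z)=\left\langle\frac{\det(y-WW^T)}{\det(z-WW^T)}\right\rangle ,
\qquad
\big\langle\tr\,(z-WW^T)^{-1}\big\rangle
=\frac{\partial Z}{\partial y}\bigg|_{y=z} .
\label{gen}
\end{equation}
It is a polynomial in $y$ and is holomorphic in
$z\in\mathbb{C}\setminus[0,\infty)$. Hence it suffices to compute it
for real $z<0$.

In the first step we remove the denominator. Let $G$ be a real
$n\times2$ matrix, independent of $W$, with density
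$\pi^{-n}\exp(-\tr G^TG)$. Integration over either column of $G$
produces an inverse square root of a determinant, so that
\begin{equation}
\frac{1}{\det(z-WW^T)}=\frac{z^{-p}}{\det(1-W^TW/z)}
=z^{-p}\big\langle\exp\big(\tr WGG^TW^T/z\big)\big\rangle_G .
\label{gauss}
\end{equation}
The exponential is at most one, and we may average over $W$ first. For
fixed $G$, write $GG^T=O\diag(r_1,r_2,0,\ldots,0)O^T$ with $O$
orthogonal. The substitution $W\to WO^T$ changes neither $WW^T$ nor the
distribution of $W$. Therefore
\begin{equation}
Z(y,z)=z^{-p}\int_0^\infty\!\!\int_0^\infty dr_1dr_2\,w(r_1,r_2)
\Big\langle\det(y-WW^T)\prod_{j=1}^p\prod_{k=1}^2
e^{r_kW_{jk}^2/z}\Big\rangle ,
\label{step1}
\end{equation}
where $w$ is the density of the unordered eigenvalues of the
$2\times2$ matrix $T=G^TG$,
\begin{equation}
w(r_1,r_2)=K\,|r_1-r_2|\,(r_1r_2)^{(n-3)/2}e^{-r_1-r_2},
\qquad K=\frac{2^{n-3}}{(n-2)!} .
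\label{weight}
\end{equation}
This classical density~\cite{Mui82} is quickly checked. If $g,h$ are
the columns of $G$, then $\xi=|g|^2$, $\eta=g\cdot h/|g|$ and
$\zeta=|h|^2-\eta^2$ are independent, with joint density proportional
to $\xi^{n/2-1}\zeta^{(n-3)/2}e^{-\xi-\eta^2-\zeta}$. The map to
$(T_{11},T_{12},T_{22})=(\xi,\eta\sqrt\xi,\eta^2+\zeta)$ has Jacobian
$\sqrt\xi$, so $T$ has density proportional to
$(\det T)^{(n-3)/2}e^{-\tr T}$. Polar coordinates for
$((T_{11}-T_{22})/2,T_{12})$ supply the factor $|r_1-r_2|$. In the
variables $s=r_1+r_2$ and $t=r_1r_2$, the normalization is
$K^{-1}=2\int_0^\infty ds\,e^{-s}\int_0^{s^2/4}dt\,t^{(n-3)/2}
=2^{3-n}(n-2)!$.

In the second step we absorb the exponentials in Eq.~\eqref{step1}
into the ensemble. Let $N_v$ be the centered Gaussian density with
variance $v$. Adding exponents gives
\begin{equation}
e^{ru^2/z}N_{\Lambda_j}(u)
=\frac{N_{\Lambda_j+d_j(r)}(u)}{\sqrt{1-2\Lambda_jr/z}},
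\qquad d_j(r)=\frac{2\Lambda_j^2r}{z-2\Lambda_jr},
\label{tilt}
\end{equation}
where $\Lambda_j+d_j(r)=\Lambda_j/(1-2\Lambda_jr/z)>0$. Apart from the
$2p$ square roots, the bracket in Eq.~\eqref{step1} is thus the average
of $\det(y-WW^T)$ over independent centered entries with the variances
\begin{equation}
v_{jk}=\Lambda_j+d_j(r_k)\quad(k=1,2),\qquad
v_{jk}=\Lambda_j\quad(k>2).
\label{var}
\end{equation}
We call this average $B(y;r_1,r_2)$.

In the third step we compute $B$. Expansion in principal minors and the
Cauchy--Binet identity give
\begin{equation}
\det(y-WW^T)=\sum_{|\mathcal R|=|\mathcal C|}
(-1)^{|\mathcal R|}y^{p-|\mathcal R|}
\big(\det W_{\mathcal{RC}}\big)^2 ,
\end{equation}
where $W_{\mathcal{RC}}$ is the submatrix with row set $\mathcal R$ and
column set $\mathcal C$. Expand both factors $\det W_{\mathcal{RC}}$
over permutations. The product belonging to two different permutations
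contains some entry exactly once, so its average vanishes. Hence
\begin{equation}
B=\sum_{\mathcal M}y^{p-|\mathcal M|}\prod_{(j,k)\in\mathcal M}(-v_{jk}),
\label{rook}
\end{equation}
where $\mathcal M$ runs over all sets of matrix positions, including
the empty set, no two of which share a row or a column. Now insert
Eq.~\eqref{var} and multiply out. A term contains at most one factor
$d$ from each of the first two columns, and two such factors must come
from different rows. This leaves
\begin{equation}
B(y;r_1,r_2)=P(y)-\sum_{j}\big(d_j(r_1)+d_j(r_2)\big)P_j(y)
+\sum_{j\ne k}d_j(r_1)\,d_k(r_2)\,P_{jk}(y).
\label{B}
\end{equation}
The coefficient $P_I$, with $I=\emptyset$, $\{j\}$ or $\{j,k\}$, is the
sum~\eqref{rook} for the variances $\Lambda_l$ after the rows in $I$
and $|I|$ columns have been deleted. To evaluate it, choose $m$ of the
remaining rows and assign distinct columns to them:
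\begin{equation}
P_I(y)=\sum_{m=0}^{p-|I|}(-1)^m\frac{(n-|I|)!}{(n-|I|-m)!}\,
E_{m;I}(\Lambda)\,y^{p-|I|-m}
=\frac{\partial^{\,n-|I|}}{\partial u^{\,n-|I|}}
\Big[e^u\prod_{l\notin I}(y-\Lambda_lu)\Big]_{u=0} .
\label{P}
\end{equation}
Here $E_{m;I}$ is the elementary symmetric polynomial of degree $m$ in
the variables with indices outside $I$, and the second equality is the
Leibniz rule.

It remains to collect the factors. Choose the square root on
$\mathbb{C}\setminus[0,\infty)$ with positive imaginary part. For
$z<0$, the prefactor $z^{-p}$ and the roots from Eq.~\eqref{tilt} then
combine to $\prod_{j=1}^p\prod_{k=1}^2(z-2\Lambda_jr_k)^{-1/2}$, and we
have
\begin{equation}
Z(y,z)=K\int_0^\infty\!\!\int_0^\infty dr_1dr_2\,|r_1-r_2|\,
\phi(r_1)\phi(r_2)\,B(y;r_1,r_2),\qquad
\phi(r)=\frac{r^{(n-3)/2}e^{-r}}{\prod_{j=1}^p\sqrt{z-2\Lambda_jr}} .
\label{Z}
\end{equation}
In $\phi$ the power of $r$ is the principal one. Since
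$|z-2\Lambda_jr|$ is at least the distance from $z$ to $[0,\infty)$,
the integral converges absolutely and locally uniformly on
$\mathbb{C}\setminus[0,\infty)$. By the identity theorem,
Eq.~\eqref{Z} holds on this whole domain. Equations~\eqref{def}
and~\eqref{gen} now yield the result,
\begin{equation}
\boxed{\;
\begin{aligned}
S_1(x)=-\frac{K}{\pi p}\lim_{\varepsilon\downarrow0}\im
&\int_0^\infty\!\!\int_0^\infty dr_1dr_2\,|r_1-r_2|\,\phi(r_1)\phi(r_2)\\
&\times\Big[P'(z)-\sum_j\big(d_j(r_1)+d_j(r_2)\big)P_j'(z)
+\sum_{j\ne k}d_j(r_1)\,d_k(r_2)\,P_{jk}'(z)\Big]
\end{aligned}\;}
\label{main}
\end{equation}
with $z=x+i\varepsilon$, for all $n\ge p$, $n\ge2$ and all positive
$\Lambda_1,\ldots,\Lambda_p$.

This is, term by term, the formula of Recher, Kieburg and Guhr. In
their notation $Q_l=z-2i\Lambda_l\rho$, the substitution $u=2i\rho$ in
Eq.~\eqref{P} gives
\begin{equation}
D_I:=\int d\rho\;e^{2i\rho}E_{p-1-|I|;I}(Q)
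\Big(\frac{\partial}{i\partial\rho}\Big)^{n-|I|}\delta(\rho)
=(-2)^{n-|I|}P_I'(z),
\end{equation}
where symmetric polynomials of negative degree are zero. The integrand
in Eq.~\eqref{main} is symmetric in $r_1$ and $r_2$, so that equation
can be written as
\begin{align}
S_1(x)={}&c\lim_{\varepsilon\downarrow0}\im\int_{r_1>r_2>0}dr_1dr_2\,
\frac{(r_1-r_2)(r_1r_2)^{(n-1)/2}e^{-r_1-r_2}}
{\prod_j\sqrt{z-2\Lambda_jr_1}\sqrt{z-2\Lambda_jr_2}}
\bigg[\frac{D_\emptyset}{r_1r_2}\nonumber\\
&+\sum_j\Big(\frac{(2\Lambda_j)^2}{(z-2\Lambda_jr_1)r_2}
+\frac{(2\Lambda_j)^2}{(z-2\Lambda_jr_2)r_1}\Big)D_j
+\sum_{j\ne k}\frac{(2\Lambda_j)^2(2\Lambda_k)^2D_{jk}}
{(z-2\Lambda_jr_1)(z-2\Lambda_kr_2)}\bigg]
\label{orig}
\end{align}
with $c=(-1)^{n+1}/(4\pi p\,(n-2)!)$. This is Eq.~(16) in the arXiv
version of Ref.~\cite{RKG10}. The measure there has to be read as
running over ordered eigenvalues, and the symbol printed as $E_{p;j}$
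stands for $E_{p-2;j}$, as Eq.~(14) of that paper shows. The proof of
the formula is complete.

We turn to the limit $\varepsilon\downarrow0$. Since $WW^T$ is almost
surely positive definite, only $x>0$ is of interest. Restrict
Eq.~\eqref{main} to $r_1>r_2$ by symmetry and put $r_2=tr_1$ with
$0<t<1$. For $\varepsilon>0$ the integrand, including the Jacobian, is
holomorphic in $r_1$ on the sector $-\pi/4\le\arg r_1\le0$, because
$\im(z-2\Lambda_jr_k)\ge\varepsilon$ there. It is $O(|r_1|^{n-1})$ at
the origin and decays exponentially at infinity. By Cauchy's theorem we
may rotate both variables to $r_k=\omega s_k$ with $\omega=1-i$ and
$s_k>0$. On this ray $|z-2\Lambda_jr_k|\ge x/\sqrt2$ for all
$\varepsilon\ge0$. The limit therefore exists locally uniformly in
$x>0$ and can be taken under the integral,
\begin{equation}
S_1(x)=-\frac{2K}{\pi p}\im\bigg[\omega^3\int_{s_1>s_2>0}ds_1ds_2\,
(s_1-s_2)\,\phi(\omega s_1)\phi(\omega s_2)\,
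\partial_yB(y;\omega s_1,\omega s_2)\bigg]_{y=z=x} .
\label{ray}
\end{equation}
This integral converges absolutely, even if some $\Lambda_j$ coincide.
By Stieltjes inversion, $S_1$ is indeed the density of the mean
eigenvalue distribution, and it is continuous for $x>0$.

For distinct eigenvalues $\Lambda_1>\cdots>\Lambda_p$,
Ref.~\cite{RKG10} further splits the integral into a finite sum of real
integrals between the branch points. This requires some care, since
$d_j\phi$ has a singularity of order $3/2$ at $\varepsilon=0$. The
known remedy is integration by parts, see Appendix~B of
Ref.~\cite{WWKK16}. We apply it once, before splitting. Define
\begin{equation}
q_j(r)=2\Lambda_jr\prod_{l\ne j}
\frac{z-2\Lambda_lr}{z(1-\Lambda_l/\Lambda_j)},\qquad
h_j=d_j-\partial_rq_j-q_j\Big(\frac{n-3}{2r}-1
+\sum_l\frac{\Lambda_l}{z-2\Lambda_lr}\Big),
\end{equation}
so that $d_j\phi=h_j\phi+\partial_r(q_j\phi)$. The zeros of $q_j$
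remove the poles at $r=0$ and at $r=z/(2\Lambda_l)$, $l\ne j$. The two
poles at $r=z/(2\Lambda_j)$ cancel, because $q_j=2\Lambda_jr$ at that
point. Thus $q_j$ and $h_j$ are polynomials in $r$. Their coefficients
are continuous in $z\ne0$ and real for real $z$. Put also $d_0=h_0=1$
and $q_0=0$. As $q_j\phi$ vanishes at $0$ and $\infty$, integration by
parts at $\varepsilon>0$ gives
\begin{gather}
\iint dr_1dr_2\,|r_1-r_2|\,(d_j\phi)(r_1)\,(d_k\phi)(r_2)
=\iint dr_1dr_2\,F_{jk}\,\phi(r_1)\phi(r_2)
-2\int_0^\infty dr\,q_jq_k\phi^2 ,\\
F_{jk}=|r_1-r_2|\,h_j(r_1)h_k(r_2)
+\sgn(r_1-r_2)\big[h_j(r_1)q_k(r_2)-q_j(r_1)h_k(r_2)\big].
\end{gather}
The single integral is zero if $j=0$ or $k=0$. In the other terms of
Eq.~\eqref{main} we have $j\ne k$, and $q_jq_k$ is divisible by
$r^2\prod_l(z-2\Lambda_lr)$. Then $q_jq_k\phi^2$ is $e^{-2r}$ times a
polynomial that is real at $z=x$, so it does not contribute to $S_1$.
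In the double integral, $|\phi|$ is bounded by its value at
$\varepsilon=0$, which is integrable against every polynomial. Hence
dominated convergence applies. Set $b_0=0$, $b_l=x/(2\Lambda_l)$ and
$b_{p+1}=\infty$. On the interval $(b_l,b_{l+1})$ the limit of $\phi$
is $(-i)^l|\phi|$, and we obtain
\begin{equation}
S_1(x)=\frac{K}{\pi p}\sum_{\substack{0\le l,m\le p\\ l+m\ \mathrm{odd}}}
(-1)^{(l+m-1)/2}\int_{b_l}^{b_{l+1}}\!dr_1\int_{b_m}^{b_{m+1}}\!dr_2\,
f(r_1,r_2)\,|\phi(r_1)\phi(r_2)| .
\label{cells}
\end{equation}
Here everything is evaluated at $z=x$, and
$f=P'F_{00}-\sum_jP_j'(F_{j0}+F_{0j})+\sum_{j\ne k}P_{jk}'F_{jk}$ is a
real polynomial on each side of the diagonal $r_1=r_2$. All the
integrals converge absolutely.

As a check of the constants, take $p=1$, $n=3$ and $\Lambda_1=1/2$.
Then $K=1$ and $f=|r_1-r_2|$. With $a=r_1-x$ and $b=x-r_2$,
Eq.~\eqref{cells} becomes
\begin{equation}
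S_1(x)=\frac{2e^{-2x}}{\pi}\int_0^\infty\!da\int_0^x\!db\,
\frac{(a+b)\,e^{b-a}}{\sqrt{ab}}
=\frac{2e^{-2x}}{\sqrt\pi}\int_0^x\!db\,\partial_b\big(\sqrt b\,e^b\big)
=\frac{2}{\sqrt\pi}\sqrt x\,e^{-x},
\end{equation}
which is the density of $\chi_3^2/2$, as it must be.

The three steps also apply to complex Gaussian entries with
$\langle|W_{jk}|^2\rangle=\Lambda_j$. A single complex vector $g$ then
replaces $G$ in Eq.~\eqref{gauss}, and $r=|g|^2$ has the density
$r^{n-1}e^{-r}/(n-1)!$. Only one column changes its variances, to
$\Lambda_j/(1-\Lambda_jr/z)$, and Eq.~\eqref{rook} remains valid. The
complex generating function is therefore
\begin{equation}
\left\langle\frac{\det(y-WW^\dagger)}{\det(z-WW^\dagger)}\right\rangle
=\int_0^\infty\frac{dr\;r^{n-1}e^{-r}}{(n-1)!\,\prod_l(z-\Lambda_lr)}
\Big[P(y)-\sum_j\frac{\Lambda_j^2r}{z-\Lambda_jr}\,P_j(y)\Big].
\end{equation}

To summarize, the exact eigenvalue density of real Wishart correlation
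matrices follows from the three elementary identities~\eqref{gauss},
\eqref{tilt} and~\eqref{rook}. The formula is due to Recher, Kieburg
and Guhr, and the present proof explains its shape. There are two
integrals because a real inverse determinant requires two Gaussian
vectors. The three groups of terms, which previously arose from an
expansion in anticommuting variables, record whether none, one or both
of the modified columns contribute their change in variance.

\end{document}
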